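\documentclass[letterpaper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amssymb,amsthm,mathtools,geometry,hyperref}
\newcommand{\im}{\mathrm{i}}
\newcommand{\xd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\ms}{\mathsf{m}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{result}{Result}
\renewcommand{\thesubsection}{\Alph{subsection}.}
\allowdisplaybreaks

\begin{document}

\title{\textbf{Emission of evanescent particles into a sink at finite distance}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Colosi, Oeckl and Zampeli found that an Unruh-DeWitt detector inside a timelike hypercylinder of radius $R$ emits evanescent particles of a field of mass $m$, with a spectrum independent of $R$. The sink that must receive these particles was left unspecified. We determine exactly which evanescent spectra a sink can produce. Allowing any quantum system in its ground state outside the sphere, we show that a family of evanescent modes can occur if and only if its Gram operator on the ball is a contraction. The evanescent sector of twisted K\"ahler quantization passes this test precisely when $mR\le z_*$, where $2.03<z_*<2.05$. For every $R$, a static potential outside the sphere reproduces its spectrum in an energy band. Under the full unitary dynamics at weak coupling, the detector then emits a single evanescent particle according to an exponential law. For linear sinks and arbitrary coupling we obtain an asymptotically sharp lower bound on the emission time, which grows exponentially with $R$.
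\end{abstract}

\section{Introduction}

A field of mass $m$ has no modes of energy $0<E<m$ that are bounded in all of space. Inside a sphere such modes do exist. They are the \emph{evanescent modes}. Twisted K\"ahler quantization \cite{CoOe:vacua} turns them into \emph{evanescent particles} on the timelike hypercylinder swept out by the sphere \cite{CoOe:evanescent,Oe:scattering}. This notion has since been used in the time-of-arrival problem \cite{CoOe:time}. Its most direct physical test is due to Colosi, Oeckl and Zampeli \cite{COZ}. They showed that an \emph{Unruh-DeWitt (UDW) detector} \cite{Unruh,DeWitt} at the center of the sphere emits and absorbs evanescent particles. The emission spectrum is proportional to $p=\sqrt{|E^2-m^2|}$, just as for propagating particles.

The probabilities of \cite{COZ} are conditional on the particle content of the hypercylinder, and they do not depend on its radius $R$. As noted there, an outgoing evanescent particle needs a sink somewhere outside. This leaves a basic question open. Is there a sink for which the predicted spectrum is an ordinary, unconditional prediction of quantum theory? In the present work we answer this question, and we characterize all evanescent spectra that any sink can produce. We also go beyond the tree-level treatment of \cite{COZ} and study the unitary dynamics with all loop and counter-rotating terms included.

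Several earlier works bear on this problem. Carniglia and Mandel quantized evanescent waves near a given dielectric \cite{CaMa}. Banisch, Hellmann and R\"atzel showed in a similar example that the detector response on a timelike hypersurface depends on the physics beyond it \cite{BHR}. In electrodynamics, sum rules and power-bandwidth limits give upper bounds on spontaneous emission \cite{BaLo,SFJM,CKMR}; see \cite{MiMo} for a recent review. For half-line Schr\"odinger operators, Remling derived Chebyshev-Markov bounds on the spectral measure from an initial piece of the potential \cite{Remling}. These results treat particular environments or provide necessary conditions. What we add is a condition that is also sufficient, and its evaluation for the evanescent sector of \cite{COZ}. Our construction belongs to the extension theory of semibounded operators \cite{Krein}, where prescribing spectrum in a gap is a known theme \cite{ABN}.

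In Section~\ref{sec:setup} we define the class of exteriors and derive a sum rule. Section~\ref{sec:criterion} contains the criterion and the construction of the sinks. In Section~\ref{sec:radius} we apply it to the spectrum of \cite{COZ} and find the critical radius. Section~\ref{sec:prob} treats emission and absorption under the full dynamics, and Section~\ref{sec:time} the minimal emission time. We close with a discussion in Section~\ref{sec:outlook}. Three appendices contain the longer calculations.

\section{Unruh-DeWitt detector with an arbitrary exterior}
\label{sec:setup}

\subsection{The exterior}

Let $B$ be the open ball of radius $R$, and let $\cD$ be the space of real smooth functions with compact support in $B$. We write $D=-\Delta+m^2$. By an \emph{exterior} we mean any quantum theory that satisfies the following assumptions:
\begin{itemize}
\item It has a Hamiltonian $H\ge0$ and a ground state $\Psi_0$ with $H\Psi_0=0$. It contains a Hermitian field $\phi(f)$, linear in $f\in\cD$. The vector $v(f)=\phi(f)\Psi_0$ lies in the domain of $H^2$.
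\item The field $\phi(t,f)=e^{\im Ht}\phi(f)e^{-\im Ht}$ obeys the Klein-Gordon equation in $B$. We use this only on the ground state, where it reads
\begin{equation}
H^2v(f)=v(Df). \label{eq:kg}
\end{equation}
\item The field obeys the canonical commutation relations in $B$. We use only the expectation value of $[\phi(f),\dot\phi(f')]=\im\ip{f}{f'}$, which reads
\begin{equation}
2\,\mathrm{Re}\,\ip{v(f)}{Hv(f')}=\ip{f}{f'}. \label{eq:ccr}
\end{equation}
\end{itemize}
Nothing else is assumed about the region $r\ge R$. It may contain mirrors, absorbing media or strongly interacting matter, of any shape.

We call an exterior \emph{linear} if $H$ is the second quantization of a positive operator $h$ on a one-particle space $\fh$, and $\phi(f)=a(v(f))+a^\dagger(v(f))$ with $v(f)\in\fh$. A particle is then \emph{evanescent} if its energy is below $m$.

\subsection{Emission spectrum and sum rule}

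The detector has states $|g\rangle,|e\rangle$ and gap $\Omega$. Its interaction Hamiltonian is
\begin{equation}
H_I(t)=\lambda\chi(t)\left(\sigma^++\sigma^-\right)\phi(f),
\end{equation}
with coupling $\lambda$, switching function $\chi$ and spatial profile $f\in\cD$. Let $\Pi$ be the spectral measure of $H$, and set $W_f(\xd E)=\ip{v(f)}{\Pi(\xd E)v(f)}$. To lowest order, the probability that the excited detector decays and deposits energy in $\xd E$ is
\begin{equation}
\lambda^2|\hat\chi(E-\Omega)|^2\,W_f(\xd E),\qquad \hat\chi(s)=\int\xd t\,\chi(t)e^{\im st}. \label{eq:first}
\end{equation}
Taking $f'=f$ and $f'=Df$ in \eqref{eq:ccr} and using \eqref{eq:kg}, we obtain
\begin{equation}
\int 2E\,W_f(\xd E)=\|f\|^2,\qquad \int 2E^3\,W_f(\xd E)=\ip{f}{Df}. \label{eq:moments}
\end{equation}

For radial profiles all the measures $W_f$ derive from a single one. Let $u_E$ be the radial solution of $Du_E=E^2u_E$ with $u_E(0)=1$. It equals $\sin(pr)/pr$ for $E>m$ and $\sinh(pr)/pr$ for $E<m$. Fix a compact interval $I\subset(0,\infty)$. By \eqref{eq:moments} the map $f\mapsto\Pi(I)v(f)$ is bounded in the $L^2$ norm, so it is a vector-valued distribution $U$ on $B$. By \eqref{eq:kg} it solves $\Delta U=(m^2-H^2)U$, where $H$ is bounded on the range of $\Pi(I)$. Elliptic regularity shows that $U$ is smooth. Its spherical mean solves the radial equation and is regular at the origin, so it equals $u_H(r)U(0)$.

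Let $\nu$ be the spectral measure of the vector $U(0)$. Letting $I$ exhaust $(0,\infty)$, we find that for radial $f$ and $E>0$,
\begin{equation}
W_f(\xd E)=\hat f(E)^2\,\nu(\xd E),\qquad \hat f(E)=\ip{u_E}{f}.
\end{equation}
We call $\nu$ the \emph{emission spectrum} of the exterior. It is what enters \eqref{eq:first} for a pointlike detector at the origin, for which $\hat f=1$. The first equation in \eqref{eq:moments} becomes the \emph{sum rule}
\begin{equation}
\int_0^\infty 2E\,\hat f(E)^2\,\nu(\xd E)=\|f\|^2. \label{eq:sumrule}
\end{equation}
By continuity this holds for all real radial $f\in L^2(B)$.

\subsection{Evanescent particles on the hypercylinder}

In \cite{COZ}, the amplitude for the field at $(t,x)$ to create an outgoing evanescent particle with quantum numbers $(E,\ell,\ms)$ is, up to a constant phase,
\begin{equation}
\sqrt{p/\pi}\;i_\ell(pr)\,\overline{Y_\ell^{\ms}(\hat x)}\,e^{\im Et}. \label{eq:cozampl}
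\end{equation}
Here $i_\ell$ is the modified spherical Bessel function of the first kind. For propagating particles $i_\ell$ is replaced by $j_\ell$. Comparing the term $\ell=0$ with \eqref{eq:first}, we read off the spectrum
\begin{equation}
\nu_0(\xd E)=\frac{p}{4\pi^2}\,\xd E,\qquad 0<E<\infty. \label{eq:nu0}
\end{equation}
Its restriction to $E>m$ is the spectrum of empty Minkowski space.

For detectors away from the origin all angular momenta contribute. We multiply \eqref{eq:cozampl} at $(0,y)$ by its conjugate at $(t,x)$ and sum over the evanescent quantum numbers. The expansion $e^{q\cdot x}=4\pi\sum i_\ell(|q|r)Y_\ell^{\ms}(\hat x)\overline{Y_\ell^{\ms}(\hat q)}$ then gives
\begin{equation}
\cW^{\mathrm e}(t;x,y)=\int_{|q|<m}\frac{\xd^3q}{(2\pi)^3\,2E}\,e^{q\cdot(x+y)}e^{-\im Et},\qquad E=\sqrt{m^2-q^2}. \label{eq:We}
\end{equation}
This function determines the lowest-order evanescent emission of any number of detectors on arbitrary trajectories in $B$.

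\section{Realizable evanescent sectors}
\label{sec:criterion}

We consider a general \emph{family of modes} below a cutoff energy $M$. It consists of real solutions $u_\xi\in L^2(B)$ of $Du_\xi=E_\xi^2u_\xi$ with $0<E_\xi<M$. They are labeled by a measure space $(X,\sigma)$, and we require $\int\xd\sigma\,\|u_\xi\|^2/E_\xi<\infty$. An exterior \emph{realizes} the family if, for all $f,f'\in\cD$ and all $t$,
\begin{equation}
\ip{v(f)}{\Pi((0,M))e^{-\im Ht}v(f')}=\int\frac{\xd\sigma(\xi)}{2E_\xi}\ip{u_\xi}{f}\ip{u_\xi}{f'}e^{-\im E_\xi t}. \label{eq:realize}
\end{equation}
The \emph{Gram operator} of the family is the positive trace class operator on $L^2(B)$ given by
\begin{equation}
K=\int\xd\sigma(\xi)\,|u_\xi\rangle\langle u_\xi| .
\end{equation}

\subsection{Necessary conditions}

Suppose that the family is realized. Then \eqref{eq:realize} fixes $W_f$ on $(0,M)$, and the rest of $W_f$ is a positive measure. Dropping this rest from the integrals of $2E$ and of $2E(E^2-M^2)$, we obtain from \eqref{eq:moments},
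\begin{gather}
K\le 1, \label{eq:cond1}\\
\ip{f}{(D-M^2)f}+\int\xd\sigma\,(M^2-E_\xi^2)\ip{u_\xi}{f}^2\ge0\qquad\text{for all }f\in\cD. \label{eq:cond2}
\end{gather}
For $M\le m$ the second condition holds automatically, since $D\ge m^2$ on $\cD$.

\subsection{Construction of the exterior}

Now suppose that \eqref{eq:cond1} and \eqref{eq:cond2} hold. We complexify all spaces, set $C=(1-K)^{1/2}$, and let $\fh_>$ be the closure of the range of $C$. The subspace $C\cD$ is dense in $\fh_>$. On it we define $A_0Cf=CDf$. Since $\ip{u_\xi}{Df}=E_\xi^2\ip{u_\xi}{f}$, we have
\begin{equation}
\ip{Cf}{CDf'}=\ip{f}{Df'}-\int\xd\sigma\,E_\xi^2\ip{f}{u_\xi}\ip{u_\xi}{f'}=\ip{CDf}{Cf'}.
\end{equation}
In particular, $Cf=0$ implies $CDf=0$. Thus $A_0$ is well defined and symmetric. Moreover, $\ip{Cf}{(A_0-M^2)Cf}$ is exactly the left-hand side of \eqref{eq:cond2}. The Friedrichs extension $A$ of $A_0$ is therefore self-adjoint with $A\ge M^2$ \cite[Theorem~X.23]{RS}. It commutes with complex conjugation, as $A_0$ does. We set
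\begin{equation}
\fh=L^2(X,\sigma)\oplus\fh_>,\qquad h=E_\xi\oplus A^{1/2},\qquad Jf=\ip{u_\xi}{f}\oplus Cf,\qquad v(f)=(2h)^{-1/2}Jf .
\end{equation}
The vector $v(f)$ exists by our integrability assumption. The map $J$ is an isometry because $K+C^2=1$, and it satisfies $h^2Jf=JDf$.

Consider the linear theory on the Fock space over $\fh$. Its field obeys the Klein-Gordon equation in $B$, and
\begin{equation}
[\phi(t,f),\phi(0,f')]=-\im\,\ip{Jf}{h^{-1}\sin(ht)Jf'}.
\end{equation}
Differentiating at $t=0$ yields all the canonical commutation relations, so this theory is an exterior. Since $h\ge M$ on $\fh_>$, it satisfies \eqref{eq:realize}.

To treat a prescribed emission spectrum $\mu$ on $(0,m)$, we take the modes $u_E$ with $\xd\sigma=2E\,\mu(\xd E)$ and $M=m$. The Gram operator is
\begin{equation}
K_\mu=\int 2E\,\mu(\xd E)\,|u_E\rangle\langle u_E| .
\end{equation}
It vanishes on the orthogonal complement of the radial functions. Hence the sum rule \eqref{eq:sumrule} forces $K_\mu\le1$ whenever $\nu=\mu$ on $(0,m)$, whatever happens in the other partial waves. We have shown the following.

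\begin{result}\label{res:criterion}
A family of modes is realized by some exterior if and only if \eqref{eq:cond1} and \eqref{eq:cond2} hold. It is then realized by a linear exterior. For an evanescent family, $M=m$, the only condition is $\|K\|\le1$. In particular, a finite measure $\mu$ on $(0,m)$ is the evanescent part of an emission spectrum if and only if $\|K_\mu\|\le1$.
\end{result}

The statement about general families did not use the shape of $B$. It holds for any open region of space.

\subsection{A local sink}

The exterior just constructed is given abstractly. For the emission spectrum, a much more familiar sink suffices, namely a position-dependent mass. We prove this in Appendix~\ref{app:potential} by applying the Gelfand-Levitan transformation twice.

\begin{result}\label{res:potential}
Let $\mu$ be a finite measure on $(0,m)$ with $\|K_\mu\|<1$. There is a smooth radial potential $V$ on $\R^3$, vanishing for $r\le R$, with $D+V\ge0$ and the following property. The free field obeying $(\partial_t^2+D+V)\phi=0$ is a linear exterior whose emission spectrum on $(0,m)$ is exactly $\mu$.
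\end{result}

In this theory evanescent particles are ordinary Fock quanta of a local field. Their radial wave function in $B$ is $\sinh(pr)/pr$.

\section{The critical radius}
\label{sec:radius}

\subsection{The evanescent sector}

The function \eqref{eq:We} corresponds to the family $u_q(x)=e^{q\cdot x}$ with $\xd\sigma=\xd^3q/(2\pi)^3$ on $|q|<m$. Its Gram operator has the kernel
\begin{equation}
K^{\mathrm e}(x,y)=\int_{|q|<m}\frac{\xd^3q}{(2\pi)^3}\,e^{q\cdot(x+y)}.
\end{equation}
Result~\ref{res:criterion} thus asks whether the \emph{Laplace} transform from the ball of radius $R$ to the ball of radius $m$ is a contraction. For the Fourier transform, which governs the propagating sector, this is always so.

The kernel is strictly positive and invariant under simultaneous rotations of $x$ and $y$. By the Perron-Frobenius theorem \cite[Theorem~XIII.43]{RS} its largest eigenvalue is simple, with a positive eigenfunction. This eigenfunction is therefore radial. On radial functions $K^{\mathrm e}$ coincides with $K_\mu$ for $\mu=\nu_0|_{(0,m)}$. In terms of $y(r)=\sqrt{4\pi}\,rf(r)$, which has the same norm in $L^2(0,R)$ as $f$ in $L^2(B)$,
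\begin{equation}
\ip{f}{K^{\mathrm e}f}=\frac{2}{\pi}\int_0^m\xd p\left(\int_0^R\xd r\,y(r)\sinh(pr)\right)^2. \label{eq:Ke}
\end{equation}
Let $S_z$ be the operator on $L^2(0,1)$ with kernel $\sinh(zss')$. Rescaling \eqref{eq:Ke} gives
\begin{equation}
\|K^{\mathrm e}\|=N(mR),\qquad N(z)=\frac{2z}{\pi}\,\|S_z\|^2 .
\end{equation}
The kernel of $S_z$ is positive and increases with $z$. So $N$ is continuous and increases strictly from $0$ to $\infty$, and there is a unique $z_*$ with $N(z_*)=1$. Appendix~\ref{app:bounds} locates $z_*$ and determines the growth of $N$. Result~\ref{res:criterion} then yields:

\begin{result}\label{res:radius}
The evanescent sector \eqref{eq:We}, with all its angular momenta, is realized by some exterior if and only if
\begin{equation}
mR\le z_*,\qquad\text{where}\quad 2.03<z_*<2.05 .
\end{equation}
For $mR>z_*$ no exterior has even the emission spectrum $\nu_0$ on $(0,m)$. For any $R$, the multiple $s\nu_0$ occurs on $(0,m)$ if and only if $0\le s\le1/N(mR)$. As $mR\to\infty$ we have $1/N(mR)\sim8\pi mR\,e^{-2mR}$.
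\end{result}

For $mR<z_*$, Result~\ref{res:potential} provides a local potential with the spectrum $\nu_0$ on all of $(0,m)$.

\subsection{Energy bands at larger distances}

For $E<m$ we have
\begin{equation}
\|u_E\|^2=\frac{\pi}{p^3}\left(\sinh 2pR-2pR\right). \label{eq:unorm}
\end{equation}
If $E'\le E$, then $u_{E'}\ge u_E>0$ pointwise, and so $\ip{u_{E'}}{u_E}\ge\|u_E\|^2$. Inserting $f=u_E$ into \eqref{eq:sumrule} shows that every exterior satisfies
\begin{equation}
\int_{(0,E]}2E'\,\nu(\xd E')\le\frac{1}{\|u_E\|^2}. \label{eq:cm}
\end{equation}
This is an inequality of Chebyshev-Markov type, compare \cite{Remling}. It is attained by a single atom at $E$, for which $K_\mu$ is a projector.

Now let $\mu$ be the restriction of $\nu_0$ to a band $I=[E_1,E_2]\subset(0,m)$ centered at $\Omega$. The same test function and the trace give
\begin{equation}
\|u_{E_2}\|^2\int_I2E\,\nu_0(\xd E)\le\|K_\mu\|\le\int_I2E\,\|u_E\|^2\,\nu_0(\xd E). \label{eq:band}
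\end{equation}
Thus, \emph{at every distance $R$ a local potential reproduces $\nu_0$ exactly in a sufficiently narrow band around any $\Omega\in(0,m)$.} As $R\to\infty$, the lower bound forces the width $|I|$ of a realizable band to be exponentially small. The ratio of the two bounds then tends to one. Hence the maximal width is
\begin{equation}
|I|_{\max}\sim\frac{4\pi p^2}{\Omega}\,e^{-2pR},\qquad p=\sqrt{m^2-\Omega^2}. \label{eq:width}
\end{equation}

\subsection{Including the propagating sector}

By the Plancherel theorem, the part of $\nu_0$ above $m$ already exhausts the sum rule \eqref{eq:sumrule}. Taking $f\ge0$, we see that an exterior with this propagating spectrum has $\nu((0,m))=0$. Evanescent emission must therefore be compensated in the propagating sector. We ask how far up in energy this compensation can be postponed.

Fix a momentum $\Lambda$ and set $M^2=\Lambda^2+m^2$. Consider the radial evanescent modes with spectrum $\nu_0$, together with the plane waves $\cos k\cdot x+\sin k\cdot x$ with measure $\xd^3k/(2\pi)^3$ on $|k|<\Lambda$. This family has spectrum $\nu_0$ on $(0,M)$. The plane waves have as Gram operator the Fourier projector onto $|k|<\Lambda$, compressed to $B$. We denote it by $K_\Lambda$.

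Condition \eqref{eq:cond2} holds. Indeed, the first term and the plane waves combine to $\int_{|k|>\Lambda}\xd^3k\,(k^2-\Lambda^2)|\tilde f(k)|^2/(2\pi)^3$, with $\tilde f$ the Fourier transform, and the evanescent term is positive. Condition \eqref{eq:cond1} is automatic on the orthogonal complement of the radial functions. By Result~\ref{res:criterion} and the sum rule, $\nu_0$ occurs on $(0,M)$ if and only if
\begin{equation}
K_\Lambda+K^{\mathrm e}\le1\qquad\text{on radial functions.} \label{eq:both}
\end{equation}
This condition persists when $R$ decreases. Let $R_*(\Lambda)$ be the supremum of the radii for which it holds.

On radial functions $K_\Lambda$ is given by \eqref{eq:Ke} with $m$ replaced by $\Lambda$ and $\sinh$ by $\sin$. This is the sinc kernel operator on $(-R,R)$, restricted to odd functions. Its largest eigenvalue $\kappa$ belongs to the first odd prolate spheroidal function, which is positive on $(0,R)$ \cite{SlPo}. By Fuchs' theorem \cite{Fuchs},
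\begin{equation}
1-\kappa\sim32\sqrt\pi\,(\Lambda R)^{3/2}e^{-2\Lambda R}\qquad\text{as}\quad\Lambda R\to\infty.
\end{equation}
Set $L=\log(\Lambda/m)$. A sufficient condition for \eqref{eq:both} is $N(mR)\le1-\kappa$. Since $N(z)=O(z^3)$ for small $z$, it is met for large $L$ when $\Lambda R=\frac32L-\log L$.

Conversely, for $y\ge0$ the inequalities $\sinh s\ge s\ge|\sin s|$ give $\ip{f}{K^{\mathrm e}f}\ge(m/\Lambda)^3\ip{f}{K_\Lambda f}$. Testing \eqref{eq:both} on the prolate function yields $e^{-3L}\kappa\le1-\kappa$. This implies $\Lambda R\le\frac32L+O(\log L)$.

\begin{result}\label{res:both}
For no $R>0$ is there an exterior with spectrum $\nu_0$ at all energies. The largest radius at which $\nu_0$ occurs for all $E<\sqrt{\Lambda^2+m^2}$ satisfies
\begin{equation}
R_*(\Lambda)=\frac{3}{2\Lambda}\left(\log\frac{\Lambda}{m}+O\!\left(\log\log\frac{\Lambda}{m}\right)\right)\qquad\text{as}\quad\Lambda/m\to\infty .
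\end{equation}
\end{result}

\section{Emission and absorption probabilities}
\label{sec:prob}

We turn to the full dynamics in a linear exterior. From now on the profile $f\in\cD$ is radial and nonnegative with $\int f=1$, and we abbreviate $W=W_f$ and $c(t)=\lambda\chi(t)$. On states with at most $n$ particles, $\phi(f)$ is bounded by $2\|v(f)\|\sqrt{n+1}$. For integrable $\chi$ the Dyson series therefore converges on such states and defines a unitary evolution, including the limits $t\to\pm\infty$. No normal ordering is applied.

\subsection{Assumptions}

We make the following assumptions:
\begin{itemize}
\item The radius $R$ and the gap $\Omega\in(0,m)$ are arbitrary. The exterior is the potential of Result~\ref{res:potential} for $\mu=\nu_0|_I$. Here $I\subset(\Omega/3,m)$ is a closed band centered at $\Omega$, so narrow that $\|K_\mu\|<1$.
\item The switching function is $\chi(t)=\chi_0(t/T)$ with $T=T_0/\lambda^2$. The function $\chi_0$ is real and twice continuously differentiable, and $\chi_0,\chi_0',\chi_0''$ are integrable.
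\item At early times the detector is excited and the field is in its ground state.
\end{itemize}
The scaling of $T$ is that of the weak coupling limit \cite{Davies,DeRo}, in which the decay probability stays of order one. We give a direct derivation, which also controls the state of the field. Constants in our estimates may depend on all the fixed data, but not on $\lambda$ or $t$.

\subsection{Evaluation}

The detector couples only to the subspace of $\fh$ generated from $v(f)$ by $h$. We identify this subspace with $L^2(W)$, so that $v(f)$ is the constant function $1$. Define
\begin{equation}
\Sigma=\int\frac{W(\xd E)}{E-\Omega-\im0},\qquad\delta=\int\frac{W(\xd E)}{E+\Omega},\qquad\theta(t)=\int_{-\infty}^t\xd s\,c(s)^2 .
\end{equation}
Since $W=\hat f^2\nu_0$ near $\Omega$, the quantity $\gamma=2\,\mathrm{Im}\,\Sigma$ equals $p(\Omega)\hat f(\Omega)^2/2\pi$. We set
\begin{equation}
b(t)=e^{\im\Sigma\theta(t)},\qquad\beta(t)=c(t)b(t)e^{-\im\delta\theta(t)},\qquad
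\psi_t(E)=-\im e^{\im\delta\theta(t)}\int_0^\infty\xd s\,\beta(t-s)e^{-\im(E-\Omega)s}. \label{eq:ansatz}
\end{equation}
Let $\Psi(t)$ be the exact state, with energies measured from that of $|e,0\rangle$. In Appendix~\ref{app:error} we prove that, uniformly in $t$,
\begin{equation}
\big\|\Psi(t)-b(t)|e,0\rangle-|g,\psi_t\rangle\big\|=O(\lambda\log\lambda^{-1}),\qquad\|(E-\Omega)\psi_t\|=O(\lambda). \label{eq:approx}
\end{equation}

\subsection{Results}

Fix $0<\epsilon<m-\Omega$. Let $Q_1$ project onto the states with the detector in $|g\rangle$ and exactly one particle, of energy within $\epsilon$ of $\Omega$. This particle is evanescent. By unitarity and \eqref{eq:approx}, we have $\|\psi_t\|^2=1-e^{-\gamma\theta(t)}+O(\lambda\log\lambda^{-1})$. The part of $\psi_t$ with $|E-\Omega|>\epsilon$ has norm $O(\lambda/\epsilon)$. Letting $t\to\infty$ gives the emission probability.

For absorption, let $\mathcal S$ be the scattering operator. The maximum of $|\langle e,0|\mathcal S\Psi\rangle|^2$ over unit vectors $\Psi$ in the range of $Q_1$ is $\|Q_1\mathcal S^\dagger|e,0\rangle\|^2$. Complex conjugation in $L^2(W)$ commutes with $Q_1$ and with the Hamiltonian. It turns $\mathcal S^\dagger$ into the scattering operator for $\chi(-t)$. So this maximum equals an emission probability with the same value of $\int\chi^2$.

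\begin{result}\label{res:decay}
Under the stated assumptions, the probability that the detector decays and leaves exactly one evanescent particle, of energy within $\epsilon$ of $\Omega$, is
\begin{equation}
P=1-\exp\left(-\frac{\lambda^2p(\Omega)\hat f(\Omega)^2}{2\pi}\int\xd t\,\chi(t)^2\right)+O(\lambda\log\lambda^{-1}). \label{eq:law}
\end{equation}
The same formula gives the probability that the detector absorbs one such particle in an optimally chosen wave packet.
\end{result}

For the Gaussian $\chi(t)=e^{-\pi t^2/T^2}$ the exponent is $-\hat f(\Omega)^2\mathcal RT$, where
\begin{equation}
\mathcal R=\frac{\lambda^2p(\Omega)}{2\sqrt2\,\pi}.
\end{equation}
This is precisely the emission rate found in \cite{COZ}, and $\hat f(\Omega)\to1$ as the detector shrinks. The normal ordered treatment of \cite{COZ} leads to $P\approx\mathcal RT/(1+\mathcal RT)$. The unitary dynamics gives $1-e^{-\mathcal RT}$ instead, with the same initial slope. Both emission and absorption can be made as nearly certain as we wish.

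\section{Minimal emission time}
\label{sec:time}

Finally, we ask how fast an evanescent particle can be emitted if the exterior may be chosen freely. The assumptions are now the following:
\begin{itemize}
\item The exterior is linear and otherwise arbitrary.
\item The coupling $\lambda>0$ and the integrable switching function $\chi$ are arbitrary.
\item Initially the detector is in any state and the field is in its ground state.
\end{itemize}
Fix a window $I=[E_1,E_2]\subset(0,m)$. Let $Q$ project onto the states with at least one particle of energy in $I$, and set $P(t)=\|Q\Psi(t)\|^2$. We argue in the manner of Mandelstam and Tamm \cite{MaTa}.

The projector $Q$ commutes with the free Hamiltonian, with the detector operators, and with the field modes outside $I$. Let $v_I$ be the component of $v(f)$ with energy in $I$. Then $Q\phi(f)(1-Q)=a^\dagger(v_I)(1-Q)$. Since this operator acts on states without particles in $I$, its norm is $\|v_I\|=W(I)^{1/2}$. The Schr\"odinger equation gives
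\begin{equation}
|\dot P|\le2|c|\,W(I)^{1/2}\sqrt{P(1-P)} .
\end{equation}
Hence $\arcsin\sqrt P$ changes by at most $W(I)^{1/2}\int|c|$. The function $\hat f$ is positive and decreasing on $(0,m)$, so \eqref{eq:cm} yields
\begin{equation}
W(I)\le G_I,\qquad G_I=\frac{\hat f(E_1)^2}{2E_1\|u_{E_2}\|^2}.
\end{equation}
As $I$ shrinks to the point $\Omega$, this constant tends, by \eqref{eq:unorm}, to
\begin{equation}
G=\frac{p^3\hat f(\Omega)^2}{2\pi\Omega\,(\sinh2pR-2pR)},\qquad p=p(\Omega).
\end{equation}

To see that $G$ cannot be lowered, we use the exterior of Result~\ref{res:criterion} for a single atom of weight $1/(2\Omega\|u_\Omega\|^2)$ at $\Omega$. Then $W$ has an atom of weight $G$ at $\Omega$, and the rest of $W$ lies in $[m,\infty)$. Let $|1\rangle$ be the corresponding one-particle state, and take $\chi=1$ on $[0,T]$ and zero elsewhere. The vectors $\Phi_\pm=(|e,0\rangle\pm|g,1\rangle)/\sqrt2$ satisfy
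\begin{equation}
(\sigma^++\sigma^-)\phi(f)\,\Phi_\pm=\pm\sqrt G\,\Phi_\pm+\eta_\pm .
\end{equation}
Let $H_0$ be the free Hamiltonian of detector and field, with ground state energy zero. The vectors $\eta_\pm$ lie in the spectral subspace where $H_0-\Omega\ge\min(m-\Omega,2\Omega)$. Therefore $\Phi_\pm-\lambda(H_0-\Omega)^{-1}\eta_\pm$ solves the eigenvalue equation of the full Hamiltonian with eigenvalue $\Omega\pm\lambda\sqrt G$, up to an error $O(\lambda^2)$. Starting from $|e,0\rangle$, we obtain $P(T)=\sin^2(\lambda\sqrt G\,T)+O(\lambda+\lambda^2T)$ for any window containing $\Omega$.

\begin{result}\label{res:time}
For every linear exterior and at any coupling, the probability of producing an evanescent particle with energy in $I$ obeys
\begin{equation}
P\le\sin^2\left(\min\left\{\frac\pi2,\;\lambda\sqrt{G_I}\int\xd t\,|\chi(t)|\right\}\right).
\end{equation}
The bound is attained in the limit $\lambda\to0$ at fixed $\lambda\int|\chi|$, followed by $I\to\{\Omega\}$.
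\end{result}

For a small detector and a narrow window, emission with certainty thus takes an interaction time of at least
\begin{equation}
T_{\min}=\frac{\pi}{2\lambda}\sqrt{\frac{2\pi\Omega\,(\sinh2pR-2pR)}{p^3}} .
\end{equation}
This grows like $e^{pR}$, no matter how the linear sink is built.

\section{Discussion and Outlook}
\label{sec:outlook}

Our first conclusion supports the picture of \cite{COZ}. Evanescent emission with the rate computed there is an unconditional prediction of a local and unitary quantum field theory. A suitable sink exists at any distance, and the detector then emits exactly one quantum of energy below the mass of the field. If the sphere is smaller than about two reduced Compton wavelengths in radius, a single exterior reproduces the whole two-point function \eqref{eq:We}.

Our second conclusion is that the radius does matter once the sink is taken into account. Beyond $mR=z_*$, the spectrum $\nu_0$ on $(0,m)$ requires more oscillator strength than the commutation relations in the ball provide. One then has to reduce its height, as in Result~\ref{res:radius}, or its width, as in \eqref{eq:width}. At every radius one also has to change the propagating spectrum somewhere. These obstructions apply to interacting exteriors too. They do not contradict the conditional probabilities of \cite{COZ}. They delimit when the underlying spectrum can be that of a system in its ground state.

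We note the limits of our treatment. We have not considered exteriors that are driven or excited. The local potential reproduces the spectrum for $\ell=0$, while the exterior that reproduces all angular momenta need not be local in $r>R$. Results~\ref{res:decay} and \ref{res:time} concern linear exteriors and a detector of nonzero size, and the error in \eqref{eq:law} is not uniform in $R$. Moreover, the absorption probability of \cite{COZ} contains an interference term that depends on the phases omitted in \eqref{eq:cozampl}. We make no claim that this term is realized.

A natural next step is to ask whether one local potential can reproduce all partial waves of \eqref{eq:We} at once. Another is the electromagnetic field in a waveguide, where the cutoff frequency plays the role of the mass.

\appendix
\numberwithin{equation}{section}

\section{Construction of the potential}
\label{app:potential}

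We use the Gelfand-Levitan transformation in the following standard form \cite{GeLe,ChSa}; see \cite{Rybkin} for a related use of it to add and remove spectrum. Let $q$ be a smooth real potential on $[0,a_0)$. Let $s_\zeta$ solve $-s''+qs=\zeta s$ with $s(0)=0$ and $s'(0)=1$. Let $\tau$ be a finite real measure of compact support, and set $F(r,r')=\int\tau(\xd\zeta)\,s_\zeta(r)s_\zeta(r')$. Suppose that $1+F$ is strictly positive on $L^2(0,a)$ for every $a<a_0$. Then the equation
\begin{equation}
\sk(r,r')+F(r,r')+\int_0^r\xd t\,\sk(r,t)F(t,r')=0,\qquad0\le r'\le r<a_0, \label{eq:gl}
\end{equation}
has a unique solution, which is smooth. The functions $\tilde s_\zeta(r)=s_\zeta(r)+\int_0^r\xd t\,\sk(r,t)s_\zeta(t)$ are the solutions with the same initial values for the potential $\tilde q(r)=q(r)+2\frac{\xd}{\xd r}\sk(r,r)$.

For real $y\in L^2(0,a)$ define $\sT y(t)=y(t)+\int_t^a\xd r\,\sk(r,t)y(r)$. Then
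\begin{equation}
\ip{\tilde s_\zeta}{y}=\ip{s_\zeta}{\sT y},\qquad\|y\|^2=\|\sT y\|^2+\int\tau(\xd\zeta)\ip{s_\zeta}{\sT y}^2 . \label{eq:gliso}
\end{equation}
The first identity is immediate. For the second, \eqref{eq:gl} shows that $\sT^*(1+F)\sT-1$ has a triangular kernel. Being also symmetric, this kernel vanishes.

\emph{Removing the spectrum.} Let $\tau$ now be the image of $8\pi E\,\mu(\xd E)$ under $\zeta=E^2-m^2$. It is positive and concentrated on $(-m^2,0)$. For $q=0$ the solutions are $s^0_\zeta=ru_E$, and the associated kernel $F^0\ge0$ is that of $K_\mu$ in the variable $y=\sqrt{4\pi}\,rf$. By continuity, $\|F^0\|<1$ on $L^2(0,R')$ for some $R'>R$. We apply the transformation to $q=0$ and $-\tau$ on $[0,R')$. This yields a potential $q_1$, solutions $s^1_\zeta$ and a map $\sT_1$. The Neumann series for \eqref{eq:gl} has nonnegative terms, so $\sk\ge0$. Hence $s^1_0(r)\ge r$.

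\emph{Continuing the potential.} Choose a smooth function $y_0$, positive on $(0,\infty)$, which equals $s^1_0$ on $[0,R]$ and equals $r$ for large $r$. Then $q_2=y_0''/y_0$ is smooth, has compact support, and agrees with $q_1$ on $[0,R]$. For $y\in C_c^\infty(0,\infty)$ we have
\begin{equation}
\int\xd r\,\big(y'^2+q_2y^2\big)=\int\xd r\,y_0^2\,\big((y/y_0)'\big)^2\ge0 .
\end{equation}
So the Dirichlet operator with potential $q_2$ is nonnegative. Its spectral measure $\rho_2$ is therefore supported in $[0,\infty)$. This is the measure in the Parseval identity $\|y\|^2=\int\rho_2(\xd\zeta)\ip{s^2_\zeta}{y}^2$, where $s^2_\zeta$ are the solutions for $q_2$.

\emph{Restoring the spectrum.} We apply the transformation to $q_2$ and $+\tau$ on $[0,\infty)$. The positivity hypothesis is automatic. This yields a smooth potential $V$, solutions $s^V_\zeta$ and a map $\sT_2$. By \eqref{eq:gliso}, all compactly supported $y$ satisfy
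\begin{equation}
\|y\|^2=\int(\rho_2+\tau)(\xd\zeta)\ip{s^V_\zeta}{y}^2 . \label{eq:parseval}
\end{equation}
For $y\in L^2(0,R)$ we have $\ip{s^V_\zeta}{y}=\ip{s^1_\zeta}{\sT_2y}=\ip{s^0_\zeta}{\sT_1\sT_2y}$. When we apply \eqref{eq:gliso} twice, the two integrals over $\tau$ therefore cancel, leaving $\|\sT_1\sT_2y\|=\|y\|$. The operator $\sT_1\sT_2$ is the identity plus a Volterra operator, so it is invertible and hence unitary. Its inverse and its adjoint are triangular in opposite directions, so $\sT_1\sT_2=1$. Thus $s^V_\zeta=s^0_\zeta$ on $[0,R]$, and $V$ vanishes there.

\emph{The field theory.} Polarizing \eqref{eq:parseval} and integrating by parts gives $-\partial_r^2+V\ge-m^2$ on smooth compactly supported $y$ with $y(0)=0$. The higher partial waves add a centrifugal term, so $D+V\ge0$ on $C_c^\infty(\R^3)$. A Schr\"odinger operator with a continuous potential that is bounded below on this domain is essentially self-adjoint on it, by the Povzner-Wienholtz theorem \cite{Wienholtz}. We take $\fh=L^2(\R^3)$, $h=(D+V)^{1/2}$ and $v(f)=(2h)^{-1/2}f$.

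On a core, the isometry $y\mapsto\ip{s^V_\zeta}{y}$ intertwines the radial part of $h^2$ with multiplication by $\zeta+m^2$. It therefore intertwines the spectral projectors as well. For radial $f\in\cD$ we have $\ip{s^V_\zeta}{y}=\hat f(E)/\sqrt{4\pi}$, so that
\begin{equation}
\nu(\xd E)=\frac{(\rho_2+\tau)(\xd\zeta)}{8\pi E}.
\end{equation}
On $(0,m)$ this equals $\mu$. The vector $v(f)$ exists for radial $f$ because $\mu$ is finite. In the higher partial waves it exists because $h^2\ge2/r^2$ there, which gives $\ip{f}{h^{-2}f}\le\|rf\|^2/2$. This proves Result~\ref{res:potential}.

\section{Bounds on the critical radius}
\label{app:bounds}

Bounding $\|S_z\|$ by the Hilbert-Schmidt norm gives
\begin{equation}
N(z)\le\frac{1}{2\pi}\int_0^{2z}\xd s\left(\frac{\sinh s}{s}-1\right)=\frac1{2\pi}\sum_{n=1}^\infty\frac{(2z)^{2n+1}}{(2n+1)\,(2n+1)!}. \label{eq:upper}
\end{equation}
At $z=2.03$ the first five terms of the sum are below $3.718$, $1.839$, $0.516$, $0.092$ and $0.012$. Each further term is less than a tenth of the preceding one. The sum is thus below $6.18<2\pi$, and $N(2.03)<1$.

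The Rayleigh quotient of the trial function $s^{3/2}$ gives
\begin{equation}
\|S_z\|\ge4\sum_{n=0}^\infty\frac{z^{2n+1}}{(2n+1)!\,(2n+7/2)^2}.
\end{equation}
At $z=2.05$ the first three terms of the sum exceed $0.1673$, $0.0474$ and $0.0053$. So $\|S_z\|>0.88$, and $N(2.05)>4.1\cdot0.88^2/\pi>1$.

For large $z$ the right-hand side of \eqref{eq:upper} is asymptotic to $e^{2z}/(8\pi z)$. For a matching lower bound we use the trial function $e^{zs}$. Its squared norm is asymptotic to $e^{2z}/(2z)$. By the Laplace method at the corner $s=s'=1$,
\begin{equation}
\int_0^1\xd s\int_0^1\xd s'\,e^{z(s+s')}\sinh(zss')\sim\frac{e^{3z}}{8z^2}.
\end{equation}
Hence $\|S_z\|\ge(1+o(1))\,e^z/(4z)$, and so $N(z)\sim e^{2z}/(8\pi z)$.

\section{Error estimates for the emission process}
\label{app:error}

We prove \eqref{eq:approx}. We use only that $W$ is finite, has a smooth density near $\Omega$, and is supported in $[E_1,\infty)$ with $E_1>\Omega/3$. Write $x=E-\Omega$.

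\emph{Bounds on the one-particle amplitude.} The scaling of $\chi$ gives $\|c\|_\infty=O(\lambda)$, $\|c\|_1=O(\lambda^{-1})$, $\|c\|_2=O(1)$ and $\|c'\|_1=O(\lambda)$. Since $\beta=c\,e^{\im(\Sigma-\delta)\theta}$ and $\mathrm{Im}\,\Sigma>0$, we also have
\begin{equation}
\|\beta\|_1=O(\lambda^{-1}),\qquad\|\beta\|_\infty+\|\beta'\|_1=O(\lambda),\qquad\|\beta'\|_\infty+\|\beta''\|_1=O(\lambda^3).
\end{equation}
Set $\Gamma(E)=\min(\lambda^{-1},\lambda/|x|)$. Estimating \eqref{eq:ansatz} directly and after one integration by parts gives $|\psi_t|=O(\Gamma)$. The time derivative falls on $\beta$ or on the phase in front, so in the same way $|\dot\psi_t|=O(\lambda^2\Gamma)$. As the density of $W$ is bounded near $\Omega$, it follows that
\begin{equation}
\|\psi_t\|=O(1),\qquad\|x\psi_t\|=O(\lambda),\qquad\|\dot\psi_t\|=O(\lambda^2),\qquad\int\xd W\,|\psi_t|=O(\lambda\log\lambda^{-1}). \label{eq:psibounds}
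\end{equation}

Next, split $W=W_1+W_2$, where $W_1$ has a smooth density of compact support and $W_2$ vanishes near $\Omega$. On the support of $W_2$, two integrations by parts give $\psi_t=-cb/x+O(\lambda^3)$. The function $\int\xd W_1\,e^{-\im xs}$ decays rapidly in $s$. In the contribution of $W_1$ we may thus replace $\beta(t-s)$ by $\beta(t)$, with an error $O(\lambda^3)$. Together this gives
\begin{equation}
\int\xd W\,\psi_t=-\Sigma\,cb+O(\lambda^3). \label{eq:markov}
\end{equation}
Finally, differentiating \eqref{eq:ansatz} yields the exact equations
\begin{equation}
\im\dot b=-\Sigma c^2b,\qquad\im\dot\psi=cb+x\psi-\delta c^2\psi . \label{eq:odes}
\end{equation}

\emph{The approximate solution.} Write $a=a(v(f))$, and let $H$ be the Hamiltonian of the field. We include two counter-rotating corrections,
\begin{equation}
\psi^{(2)}=-c\,H^{-1}a^\dagger\psi,\qquad\psi^{(3)}=-c\,(H-\Omega)^{-1}a^\dagger\psi^{(2)} .
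\end{equation}
The inverses are bounded, since $H\ge2E_1$ on two-particle states and $H\ge3E_1>\Omega$ on three-particle states. The vector
\begin{equation}
\Phi=b|e,0\rangle+|g,\psi\rangle+|e,\psi^{(2)}\rangle+|g,\psi^{(3)}\rangle
\end{equation}
lies in the domain of $H$ and tends to $|e,0\rangle$ as $t\to-\infty$. We apply the operator $\im\partial_t-(\Omega\sigma^+\sigma^--\Omega+H+H_I)$ to it. By \eqref{eq:odes}, the components of the result with $n=0,\dots,4$ particles are
\begin{gather}
r_0=-\Sigma c^2b-c\int\xd W\,\psi,\qquad r_1=c^2\left(aH^{-1}a^\dagger-\delta\right)\psi,\\
r_2=\im\dot\psi^{(2)}-c\,a\psi^{(3)},\qquad r_3=\im\dot\psi^{(3)},\qquad r_4=-c\,a^\dagger\psi^{(3)} .
\end{gather}
By \eqref{eq:markov}, $|r_0|=O(\lambda^3|c|)$, and its time integral is $O(\lambda^2)$. By \eqref{eq:psibounds}, the norms of $r_2$, $r_3$ and $r_4$ are $O(|c'|+\lambda^2|c|)$, with time integral $O(\lambda)$. For $r_1$ we compute
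\begin{equation}
\big((aH^{-1}a^\dagger-\delta)\psi\big)(E)=-x\,\psi(E)\int\frac{W(\xd E')}{(E+E')(\Omega+E')}+\int\frac{W(\xd E')\,\psi(E')}{E+E'} .
\end{equation}
So \eqref{eq:psibounds} gives $\|r_1\|=O(c^2\lambda\log\lambda^{-1})$, with time integral $O(\lambda\log\lambda^{-1})$.

Since the exact evolution is unitary, Duhamel's formula bounds $\|\Psi(t)-\Phi(t)\|$ by the sum of these time integrals. The corrections $\psi^{(2)}$ and $\psi^{(3)}$ have norm $O(\lambda)$. This proves the first estimate in \eqref{eq:approx}. The second is contained in \eqref{eq:psibounds}.

\end{document}
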